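\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\sT}{\mathsf T}
\newcommand{\bG}{\overline G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Fisher--KPP and Superprocess Limits of Nonlinear\\ Space--Time Hawkes Processes at the Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider space--time Hawkes processes whose intensity is a fixed concave function of the excitation. They are not branching processes, and their critical point is not explicit. We prove that in a window around that point the event measure has a nonlinear hydrodynamic limit. The limit is the Fisher--KPP equation when the delays have finite mean, and a time-fractional Fisher--KPP equation when they have tail index $\eta<1$. Neither the kernel nor the nonlinearity is rescaled, and the coefficients are renormalized by the interaction. At lower densities we recover the three regimes of the linear model, including its superprocess limit. The results hold for every smooth concave rate function when $\eta<1/3$. For weak concavity they hold in every dimension above the predicted upper critical dimension $6-2/\eta$, which is four for finite-mean delays.
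\end{abstract}

\section{Introduction}

In a Hawkes process every event raises the rate of later events \cite{Haw}. If the rate is linear in the accumulated excitation, the events form a branching process. For the linear model on space--time, Gao, Wang and Zhu \cite{GWZ} found three macroscopic regimes near branching ratio one. Depending on its density, the event measure vanishes, converges to the occupation measure of a superprocess, or follows a linear diffusion equation. Fluctuations and deviations are treated in \cite{GWZ2}, and the temporal heavy-tail limit goes back to \cite{JR}.

Firing rates of neurons and infection rates saturate, so a linear response is an idealization. This paper determines what becomes of the three regimes under saturation, and finds a fourth regime in which the limiting equation is nonlinear.

\subsection{The nonlinear model and related limits}

The nonlinear Hawkes process \cite{BM} has intensity
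\[
 \lambda(t,x)=\mu(t,x)+a\,\Phi\Big(\int_{s<t}h(t-s,x-y)N(\dd s,\dd y)\Big).
\]
We take $\Phi$ concave, for example $u/(1+u)$, $\log(1+u)$ or $1-e^{-u}$. Two events then interact whenever their excitations overlap. Relatives are born close together, so this affects a positive fraction of the events however sparse the process is. The mean obeys no closed equation, and the critical value $a_c$ of $a$ moves away from one.

Nonlinear equations have been obtained from Hawkes processes in mean-field limits \cite{DFH,CDLO}, where each pair interacts weakly. For particle systems, reaction--diffusion equations arise from fast stirring \cite{DFL,DN}, from a diverging range \cite{MT}, or from vanishing perturbations of the voter model \cite{CDP}. In these results the interaction is averaged out, or the dominant dynamics conserves the mean exactly. Here the model is fixed, and the only source of scale separation is that $a$ approaches $a_c$.

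The transition is expected to be of directed percolation type \cite{Jan}. For delays with tail index $\eta$, field theory predicts the upper critical dimension $6-2/\eta$ \cite{AKSH,JD}. Rigorous mean-field results for oriented percolation and the contact process use the lace expansion \cite{NY,CS,HS,HSa}. Superprocess limits for unoriented percolation are proved in \cite{Hut,BH}. Those arguments use a representation by independent edges, which our model has for $\Phi(u)=1-e^{-u}$ but not for general $\Phi$. They also concern a single cluster, whereas the hydrodynamic limit involves a diverging number of large colliding clusters. We know of no earlier derivation of the Fisher--KPP equation at the critical point of such a model with fixed range.

\subsection{Scaling mechanism and contributions}

We use the scales of \cite{GWZ}, with $\eta=1$ for finite-mean delays. An ancestral line of duration $\eps^{-2}$ has about $\delta^{-1}$ generations, where $\delta=\eps^{2\eta}$. The density of events is $q_\eps=\eps^{2-\eta(\alpha+3-d)}$, and branching noise is visible at $\alpha=1$. In each generation the line meets unrelated events with probability of order $q_\eps$. Collisions therefore become visible when $q_\eps=\delta$, that is, at
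\[
 \alpha_*:=d+2/\eta-5.
\]
Note that $\alpha_*>1$ exactly when $d>6-2/\eta$. Our results are the following; see Table~\ref{tab}.
\begin{enumerate}
\item Theorem~\ref{thm:hydro} gives the Fisher--KPP limit at $\alpha=\alpha_*$, on both sides of $a_c$. The reaction coefficients are averages over the surroundings of a typical event of the critical cluster; see \eqref{eq:coeff}.
\item Theorems~\ref{thm:hydro} and~\ref{thm:stoch} show that for $\alpha<\alpha_*$ the three regimes of \cite{GWZ} persist, with renormalized constants.
\item Lemma~\ref{lem:spine} represents an ancestral line as a self-repelling path in a random environment. This yields a lace expansion for general concave $\Phi$. It also yields local equilibrium from a triangle diagram that decays at large times but need not be small.
\end{enumerate}
The lace algebra is due to Brydges and Spencer \cite{BS}, and our Fourier analysis of it follows the usual bootstrap \cite{NY,Sla}. The triangle diagram and its decay come from \cite{AN,BA}. From Hutchcroft \cite{Hut} we take two ideas: the ends of a long edge are almost independent, and a heavy enough tail can replace a small parameter in a differential inequality.

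\begin{table}[ht]
\centering
\caption{Limits of the event measure in the critical window.}\label{tab}
\begin{tabular}{lll}
\toprule
Density & Limit & Result\\
\midrule
$0<\alpha<1$ & zero, with a nonzero limiting mean & Theorem~\ref{thm:stoch}\\
$\alpha=1$ & superprocess occupation measure & Theorem~\ref{thm:stoch}\\
$1<\alpha<\alpha_*$ & linear (fractional) diffusion & Theorem~\ref{thm:hydro}\\
$\alpha=\alpha_*$ & (fractional) Fisher--KPP equation & Theorem~\ref{thm:hydro}\\
\bottomrule
\end{tabular}
\end{table}

\section{Model, Assumptions, and Scaling}

\subsection{The kernel and the rate function}

Let $d\ge0$ and $E=\R\times\R^d$, with points $z=(t_z,x_z)$. The case $d=0$ is the temporal process. For a measure $m$ on $E$, write $\|m\|$ for its total variation, $m[t,t']$ for its mass in a time interval, and $\widehat m(s,\xi)=\int e^{-st+i\xi\cdot x}\dd m$. Put $\sT_zf=f(\cdot-z)$.

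The kernel is $h(t,x)=H(t)p(x)\mathbf 1_{t>0}$. Here $H$ is a bounded, strictly positive, nonincreasing probability density on $(0,\infty)$. The probability density $p$ is even, has finite covariance $\Sigma$, and $(1+|x|^2)p(x)$ is bounded. We assume one of the following:
\begin{itemize}
\item $H$ has finite mean; then $\eta:=1$ and $c_\eta$ is that mean;
\item $\int_t^\infty H\sim c_Ht^{-\eta}$ with $0<\eta<1$ and $c_H>0$; then $c_\eta:=c_H\Gamma(1-\eta)$.
\end{itemize}
The rate function $\Phi$ is nondecreasing on $[0,\infty)$ and satisfies, for some $\gamma>0$,
\[
 \Phi(0)=0,\qquad \Phi'(0)=1,\qquad -\gamma\le\Phi''\le0,\qquad \Phi''\text{ is Lipschitz}.
\]
Our results hold under either of two hypotheses:
\begin{itemize}
\item[(A)] $\eta<1/3$, with $d$ and $\gamma$ arbitrary;
\item[(B)] $d>6-2/\eta$ and $\gamma\le\gamma_0$, where $\gamma_0>0$ depends only on $h$.
\end{itemize}
Dilating $p$ by a factor $\ell$ is equivalent to replacing $\gamma$ by $\gamma\ell^{-d}$. For $d\ge1$, hypothesis (B) thus covers every $\Phi$ if the spatial kernel is wide enough.

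\subsection{The critical point and the critical window}

Let $\mu,f\ge0$ be bounded, integrable, and zero before some time. The process with \emph{baseline} $\mu$ and \emph{input} $f$ starts empty and has intensity
\begin{equation}\label{eq:model}
 \lambda=\mu+a\Phi(F),\qquad F=f+h*N .
\end{equation}
It is constructed by thinning a Poisson measure. Since $\Phi(u)\le u$, the number of events up to a fixed time has all moments. We call $F$ the \emph{field}. The \emph{state} $F_z$ is the field produced by $f$ and the events strictly before $t_z$, restricted to $\{t\ge t_z\}$. For $\mu=0$ we write $N^f$ for the process and $\bar f$ for its mean field.

The \emph{cluster} of $w$ is $\cC_w=\delta_w+N^{\sT_wh}$, where $\delta_w$ is a unit mass. Define
\[
 G=\E\,\cC_0,\qquad B=h*G,\qquad \bG=\delta_0+aB\ge G,\qquad
 a_c=\sup\{a:\|G\|<\infty\}.
\]
Fix $\nu\in C_c^+((0,\infty)\times\R^d)$, $\alpha>0$ and $\kappa\in\R$. Put $S_\eps(t,x)=(\eps^2t,\eps^\eta x)$, and recall $\delta$ and $q_\eps$ from the introduction. Let $N^\eps$ be the process with no input and with
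\[
 a=a_\eps=a_c(1+\kappa_\eps\delta),\quad \kappa_\eps\to\kappa,
 \qquad \mu=\mu_\eps=q_\eps\delta\,\nu\circ S_\eps .
\]
Thus $\kappa>0$ is supercritical. Its intensity is $\lambda^\eps$, and its event measure is
\[
 \ip{\cN_\eps}{g}=\eps^{\eta(\alpha+3)}\ip{N^\eps}{g\circ S_\eps}.
\]
Limits are taken as $\eps\downarrow0$, in the vague topology.

\section{Limit Theorems}

Assume (A) or (B). We shall prove that $1\le a_c<\infty$ and construct
\[
 c_*>0,\qquad \Sigma_*\text{ positive definite},\qquad m_*,\sigma_*^2\in(0,1],\qquad b_*\ge0,
\]
all depending only on $h$ and $\Phi$. If $\Phi''(0)<0$, then $a_c>1$ and $b_*>0$.

Let $R$ be the potential measure of the L\'evy process on $E$ with Laplace--Fourier exponent $c_*s^\eta+\frac12\xi^\top\Sigma_*\xi$, and put $\cR g(z)=\int g(z+y)R(\dd y)$. The time marginal of $R$ is $t^{\eta-1}\dd t/(c_*\Gamma(\eta))$. By Gr\"onwall's inequality, each integral equation below therefore has at most one solution that is bounded on bounded time intervals.

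\subsection{Above the fluctuation threshold: the hydrodynamic limit}

Our main result identifies the deterministic limit up to and including the density at which clusters collide.

\begin{theorem}[Fisher--KPP limit]\label{thm:hydro}
Assume (A) or (B), and let $0<\alpha\le\alpha_*$. Put $b=b_*$ if $\alpha=\alpha_*$ and $b=0$ otherwise. Then $q_\eps^{-1}\E\lambda^\eps\circ S_\eps^{-1}$ converges locally uniformly to the mild solution of
\[
 c_*\partial_t^\eta\rho=\tfrac12\Sigma_*:D_x^2\rho+\kappa m_*\rho-b\rho^2+\nu,
 \qquad \rho=0\ \text{ for }t\le0,
\]
that is, of $\rho=R*(\nu+\kappa m_*\rho-b\rho^2)$. If $\alpha>1$, then $\cN_\eps\to\rho\,\dd t\dd x$ in probability.
\end{theorem}

\begin{remark}[The memory source]
For $\eta<1$, the past in \cite{GWZ} produces the source $\nu=c_Ht^{-\eta}\lambda_0(x)$. For $\lambda_0\in C_c^+$, the convergence in probability extends to this source. Indeed, take $\nu_n\uparrow\nu$ in $C_c^+$. By Lemmas~\ref{lem:diff} and~\ref{lem:window}, on a bounded time interval the two event measures can be coupled at mean distance at most $C\|\nu-\nu_n\|_{L^1}$. The solutions increase and stay bounded because $R*\nu$ is bounded.
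\end{remark}

\subsection{At and below the fluctuation threshold}

Let $\mathsf Z$ be the superprocess on $E$ with the above L\'evy motion, initial measure $\nu(z)\dd z$, and branching mechanism $\frac12\sigma_*^2v^2-\kappa m_*v$. Put $\mathcal O=\int_0^\infty\mathsf Z_r\dd r$. The occupation formula \cite[Theorem~II.5.11]{Per}, with the horizon in $r$ sent to infinity, gives for $g\in C_c^+(E)$
\begin{equation}\label{eq:logL}
 \E e^{-\ip{\mathcal O}{g}}=e^{-\ip{\nu}{u_g}},\qquad
 u_g=\cR\big(g+\kappa m_*u_g-\tfrac12\sigma_*^2u_g^2\big).
\end{equation}
On $\{t\ge0\}$, the function $u_g\ge0$ is uniformly continuous, and $u_{\theta g}\le C_g\min(\theta,\sqrt\theta)$. The two bounds come from the first moment and from comparison with a constant test function.

\begin{theorem}[Stochastic and sparse limits]\label{thm:stoch}
Assume (A) or (B). If $\alpha=1$, then $\cN_\eps\Rightarrow\mathcal O$. If $0<\alpha<1$, then $\cN_\eps\to0$ in probability.
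\end{theorem}

\section{Layers and Ancestral Lines}

\subsection{Comparison estimates}

Given a field $F_0\ge0$, the \emph{layer} over $F_0$ with baseline $\mu$ and input $f$ is the process $\Delta$ with intensity
\[
 \mu+a\Phi(F_0+f+h*\Delta)-a\Phi(F_0),
\]
obtained by thinning a new independent Poisson measure. A layer \emph{rooted} at $w$ is $\delta_w$ plus the layer with input $\sT_wh$. We use two facts throughout.
\begin{itemize}
\item If $F_0$ is the field of a process $N$ of the form \eqref{eq:model}, then $N+\Delta$ has that form too, with the baselines and inputs added.
\item By concavity, $\Delta$ is contained in its \emph{free copy}, the process obtained from the same Poisson measure with $F_0=0$. The free copy is independent of $F_0$.
\end{itemize}

Let $X$ be a function of the events up to a fixed time, growing at most linearly in their number. Let $X_t(\omega)$ be its expectation when the events up to time $t$ are those of the configuration $\omega$ and later events follow \eqref{eq:model}. The \emph{response} $DX(z,\omega)$ is the change in $X_{t_z}$ caused by adding $z$ to the events of $\omega$ before $t_z$.

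\begin{lemma}[Response identity]\label{lem:resp}
For every finite configuration $\omega$ with distinct times,
\[
 X_t(\omega)=\E X+\int_{t_z\le t}DX(z,\omega)\,[\omega(\dd z)-\lambda(z,\omega)\dd z].
\]
Hence $\operatorname{Var}X=\E\int\lambda\,(DX)^2$. If $\widetilde N$ has integrable intensity $\lambda(z,\widetilde N)+e(z)$ in some filtration, then
\begin{equation}\label{eq:duh}
 \E X_t(\widetilde N)=\E X+\E\int_{t_z\le t}e(z)DX(z,\widetilde N)\dd z .
\end{equation}
\end{lemma}

\begin{proof}
At an event of $\omega$ both sides jump by $DX$. Between events, conditioning on the first event after time $t$ shows that $X_t(\omega)$ is absolutely continuous, with derivative $-\int DX\,\lambda\,\dd x$. The two consequences follow by compensation.
\end{proof}

For $X=\ip Ng$ the response depends only on the state, and we write it as $D(z,F)$. Put $Gg(z)=\int g(z+y)G(\dd y)$. The sign in \eqref{eq:second} below is a version of the submodularity theorem of \cite{MR}.

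\begin{lemma}[First and second differences]\label{lem:diff}
For bounded $g\ge0$ vanishing at large times, $0\le D(z,F)\le Gg(z)$ and
\begin{equation}\label{eq:second}
 0\le D(z,F)-D(z,F+F')\le a\gamma\int\overline{F'}(y)B(y-z)Gg(y)\dd y .
\end{equation}
Moreover $\E N\le(\mu+af)*G$, and for $a<a'$,
\begin{equation}\label{eq:sand}
 G_a\le G_{a'}\le G_a*\sum_{n\ge0}\big((a'-a)B_a\big)^{*n}.
\end{equation}
\end{lemma}

\begin{proof}
Adding $z$ adds a layer rooted at $z$, which gives the first claim. Next let $F_0$ be the field of the process started from the state $F$. Place two conditionally independent layers over $F_0$, with inputs $\sT_zh$ and $F'$, and let $F_1,F_2$ be the fields they add. The sum of the three processes has the intensity \eqref{eq:model} plus
\[
 e=a[\Phi(F_0+F_1)+\Phi(F_0+F_2)-\Phi(F_0)-\Phi(F_0+F_1+F_2)]\in[0,a\gamma F_1F_2].
\]
The free copies are independent, so $\E F_1F_2\le B(\cdot-z)\overline{F'}$. Now \eqref{eq:duh} gives \eqref{eq:second}.

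Comparing with zero baseline and input gives $e\le\mu+af$, and hence the bound on $\E N$. Comparing $a'$ with $a$ gives $0\le G_{a'}-G_a\le(a'-a)G_{a'}*B_a$. Iterating on bounded time intervals proves \eqref{eq:sand}.
\end{proof}

By \eqref{eq:sand}, $G_a$ increases continuously in $a$ on bounded time intervals, and $\{a:\|G_a\|<\infty\}$ is open. In particular $\|G_{a_c}\|=\infty$ if $a_c<\infty$. Comparison with the linear process gives $a_c\ge1$.

\subsection{The spine representation}

Put $k=ah$ and $\psi(u)=\Phi(u)/u$, with $\psi(0)=1$. We have $0\le\Phi-u\Phi'\le\min(\gamma u^2/2,\Phi)$, and $\Phi\ge u/2$ for $u\le1/\gamma$. Hence $0\le-(\log\psi)'\le\gamma$.

A \emph{spine} is a sequence $w_0,\dots,w_n$ with increasing times. Build layers $\Delta_n,\dots,\Delta_0$ in this order, from independent Poisson measures $P_l$. The layer $\Delta_l$ is rooted at $w_l$ and placed over $F^{[l+1]}=h*\sum_{j>l}\Delta_j$. Call its free copy $\cC_l$. If there is a baseline or an input, add a \emph{top layer} $\Delta_{-1}$ over $F^{[0]}$ to carry it, and let $F^{[-1]}$ be the total field. Define
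\[
 1-U_{lj}=\frac{\psi(F^{[l]}(w_j))}{\psi(F^{[l+1]}(w_j))}\quad(l<j),\qquad
 K[i,j]=\prod_{i\le l<m\le j}(1-U_{lm}),
\]
with empty products equal to one. Then $U_{lj}\in[0,1]$ and
\begin{equation}\label{eq:U}
 U_{lj}\le\gamma\,h*\cC_l(w_j)\qquad(l\ge0).
\end{equation}
Similarly $U_{-1,j}$ is at most $\gamma$ times the field at $w_j$ of the free copy of the top layer.

Layers with index at least $j$ have no field up to the time of $w_j$. So $K[i,j]$ \emph{depends only on $w_i,\dots,w_j$ and $P_i,\dots,P_{j-1}$}. This is the reason for building the layers backwards.

\begin{lemma}[Spine formula]\label{lem:spine}
For a nonnegative functional $\Theta$,
\[
 \E\sum_{z\in N}\Theta(z,N)=\sum_{n\ge0}\int m(\dd w_0)\prod_{j=1}^nk(w_j-w_{j-1})\dd w_j\;
 \E\Big[K[0,n]\prod_j(1-U_{-1,j})\,\Theta\Big(w_n,\sum_l\Delta_l\Big)\Big]
\]
in each of the following cases:
\begin{itemize}
\item $N=\cC_w$, with $m=\delta_w$ and no top layer or last product;
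\item $N=N^f$, with $m=af$ and the last product over $0\le j\le n$;
\item baseline $\mu$ and no input, with $m=\mu$ and the last product over $1\le j\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\lambda(z)=\mu(z)+\psi(F(z))[af(z)+\sum_{w\in N}k(z-w)]$. Attribute each event to one of these terms, with proportional probabilities. Every event then has a unique ancestral line. Apply the multivariate Mecke equation \cite[Theorem~4.4]{LP} to the sum over lines. It inserts the points of the line as prescribed events and gives the step to $w_j$ the weight $k(w_j-w_{j-1})\psi(F(w_j))$. The process with these prescribed events has the law of $\sum_l\Delta_l$. Finally, $\psi(F(w_j))=\prod_{l<j}(1-U_{lj})$ by telescoping.
\end{proof}

Let $G_n$ be the part of $G$ due to spines with $n$ steps. Since $K[0,n]\le K[0,i]K[i,n]$, we have $G_{m+n}\le G_m*G_n$. If $\Phi''(0)<0$, then $\|G_1\|<1$ at $a=1$, and so $a_c>1$.

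The cost of cutting a spine is measured by the triangle diagram
\[
 \nabla(z)=\iint B(z+y+y')\bG(\dd y)\bG(\dd y').
\]
Given $k'\ge0$, let $G[k']$ be obtained from the formula for $G$ by replacing $k$ with $k'$ in one step and summing over the choice of that step.

\begin{lemma}[Cutting a step]\label{lem:cut}
With $e[k']=(\bG*k'*G)\,B$,
\[
 0\le G*k'*G-G[k']\le\gamma\,G*e[k']*G,\qquad \|e[k']\|\le\int k'\,\nabla .
\]
If the steps before (after) the marked step are restricted, the same restriction may be imposed in the first (last) factor $G$ of both convolutions.
\end{lemma}

\begin{proof}
We have $K[0,n]=K[0,i]K[i+1,n]\prod_{0\le l\le i<j}(1-U_{lj})$. Hence, by \eqref{eq:U},
\[
 0\le K[0,i]K[i+1,n]-K[0,n]\le\gamma\sum_{0\le l\le i<j}K[0,l]K[l+1,i]K[i+1,j]K[j,n]\;h*\cC_l(w_j).
\]
The five factors are independent. Take expectations and sum over spines and over $i$.
\end{proof}

Given $L$, a step is \emph{long} if its duration exceeds $L$. Write $k^>=k\mathbf 1_{t>L}$ and $k^\le=k-k^>$. Let $G^L$ be the part of $G$ due to spines without long steps.

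\section{The Mean Critical Cluster}

Hypotheses (A) and (B) enter the remaining proofs only through the next result and the inequality $\alpha_*>1$.

\begin{proposition}[Mean cluster]\label{prop:mean}
Under (A) or (B), $a_c<\infty$. At $a=a_c$, the function $\nabla$ is bounded, and $\nabla_L:=\sup_{|t_z|\ge L}\nabla(z)\to0$ as $L\to\infty$. There are $c_*>0$ and a positive definite $\Sigma_*$ such that
\begin{equation}\label{eq:G1}
 \delta\,\widehat G(\eps^2s,\eps^\eta\xi)\longrightarrow\big(c_*s^\eta+\tfrac12\xi^\top\Sigma_*\xi\big)^{-1}\qquad(s>0,\ \xi\in\R^d).
\end{equation}
\end{proposition}

By the continuity theorem, \eqref{eq:G1} says that the image of $\delta G$ under $S_\eps$ converges weakly to $R$ on bounded time intervals.

\subsection{Proof under (B): the lace expansion}

\paragraph*{The expansion.}
The following identity holds for arbitrary numbers $U_{lj}$ \cite{BS}, \cite[Chapter~3]{Sla}:
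\[
 K[0,n]=K[1,n]+\sum_{m=1}^n\mathcal J[0,m]K[m,n],\qquad
 \mathcal J[0,m]=\sum_{\mathcal L}\prod_{lj\in\mathcal L}(-U_{lj})\prod_{lj\sim\mathcal L}(1-U_{lj}).
\]
The sum is over laces $\mathcal L=\{l_1j_1,\dots,l_rj_r\}$, which satisfy
\[
 0=l_1<l_2<j_1\le l_3<j_2\le\dots\le l_r<j_{r-1}<j_r=m .
\]
The last product is over the edges in $[0,m]$ that are compatible with $\mathcal L$. These include every edge not in $\mathcal L$ that lies within one of the $2r-1$ intervals cut out by the points above.

The variables $\mathcal J[0,m]$ and $K[m,n]$ are independent. Let $\Pi$ be the spine sum with weights $\E\mathcal J[0,m]$. It is even in $x$, and whenever the sum converges absolutely,
\begin{equation}\label{eq:OZ}
 G=\delta_0+(k+\Pi)*G .
\end{equation}
To bound $\Pi$, keep the factor $K[i+1,j]$ for each of the intervals $[i,j]$, and use \eqref{eq:U} on the lace edges. All these factors use different Poisson measures. The laces with $r$ edges therefore contribute at most the image of
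\begin{equation}\label{eq:ladder}
 \gamma^r\prod_{i=1}^r\bG(\dd z_i)B(y_{i-1}+z_i+y_i)\prod_{i=1}^{r-1}\bG(\dd y_i),\qquad y_0=y_r=0,
\end{equation}
under the map $z=\sum z_i+\sum y_i$. Here $y_i$ is the displacement along $[l_{i+1},j_i]$.

Consider the weights $v=1$, $v=|x|^2$ and $v_s=s^{-\eta}(1-e^{-st})$ for $0<s\le1$. Each satisfies $v(z_1+\dots+z_n)\le n\sum v(z_i)$, and $vh$ is bounded in $L^1\cap L^\infty$ uniformly in $v$. Put $\|m\|_*=\sup_v\int v\,\dd|m|$ and
\[
 M(a)=\|\nabla\|_\infty+\sup_{v,z}\int[v(y)+v(y+z)]B(y+z)\bG(\dd y).
\]
In \eqref{eq:ladder} we can write
\begin{equation}\label{eq:rail}
 z=\sum_{i\text{ odd}}(y_{i-1}+z_i+y_i)+\sum_{i\text{ even}}z_i ,
\end{equation}
and likewise with the parities exchanged. Distribute the weight over the $r$ terms of \eqref{eq:rail}. If it falls on term $i$, integrate $z_i$ first. Then integrate the pairs $(y_i,z_{i+1}),(y_{i+1},z_{i+2}),\dots$ and $(y_{i-1},z_{i-1}),(y_{i-2},z_{i-2}),\dots$, each of which gives a value of $\nabla$. Thus
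\begin{equation}\label{eq:Pi}
 \|\Pi\|_*\le\sum_{r\ge1}r^2(\gamma M)^r .
\end{equation}

\paragraph*{The bootstrap.}
For $\zeta=(s,\xi)$ with $\operatorname{Re}s\ge0$, put $\varrho(\zeta)=\min(1,|s|^\eta+|\xi|^2)$. Near zero, $1-\widehat h=c_\eta s^\eta+\frac12\xi^\top\Sigma\xi+o(\varrho)$. Away from zero, $|\widehat h|$ is bounded away from one. Hence $|1-\widehat h|\ge c\varrho$.

Let $1/2\le a<\min(a_c,2)$, and suppose that $\gamma M(a)$ is below a small constant depending on $h$. By \eqref{eq:OZ},
\[
 1/\widehat G=1/\|G\|+a(1-\widehat h)+\widehat\Pi(0)-\widehat\Pi .
\]
Evenness gives $|\widehat\Pi(0)-\widehat\Pi|\le C\|\Pi\|_*\varrho$. Since $\operatorname{Re}(1-\widehat h)\ge0$, we obtain $|\widehat G|\le C/\varrho$.

Put $\Lambda=k+\Pi$. Then $\widehat{v_sG}(\zeta)=\widehat G(\zeta)\widehat G(\zeta+(s,0))\widehat{v_s\Lambda}(\zeta)$. Also $|\partial_\xi\widehat\Lambda|\le C\varrho^{1/2}$ and $|\partial_\xi^2\widehat\Lambda|\le C$. The product rule applied to $\widehat B=\widehat h\widehat G$ gives, on the imaginary axis and for every weight,
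\begin{equation}\label{eq:four}
 |\widehat B|\le\varphi/\varrho,\qquad |\widehat{vB}|\le\varphi/\varrho^2 .
\end{equation}
Here $\varphi$ stands for functions whose norms in $L^2\cap L^\infty$ are bounded in terms of $h$. The condition $d>6-2/\eta$ says that $\varrho^{-3-\beta}$ is locally integrable for some $\beta\in(0,1)$. Fourier inversion in $B\le h+ah*B$ now bounds $\|vB\|_\infty$. Fourier inversion also bounds the remaining terms of $M$, which are convolutions of at least two functions. So $M(a)\le M_0$, where $M_0$ depends only on $h$.

We may assume $M(1/2)\le M_0$, because $G_{1/2}\le\sum2^{-n}h^{*n}$. By \eqref{eq:sand} and $\|m^{*n}\|_*\le n^2\|m\|_*\|m\|^{n-1}$, the map $a\mapsto G_a$ is finite and continuous in $\|\cdot\|_*$ on $[0,a_c)$. Hence $M$ is continuous there. For small $\gamma$ it cannot take values in $(M_0,2M_0]$, so $M\le M_0$ on $[1/2,\min(a_c,2))$. From $1-a-\widehat\Pi(0)>0$ we get $a_c\le1+C\gamma<2$.

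By monotone convergence, $M\le M_0$ and $\widehat G(s,0)\le C/\varrho$ also hold at $a_c$. So do \eqref{eq:OZ} and \eqref{eq:Pi}. Since $\|G\|=\infty$, it follows that $a_c+\widehat\Pi(0)=1$.

\paragraph*{Long durations.}
For $L\ge1$ we have $B\mathbf 1_{t\ge L}\le2(1-e^{-t/L})B$. For $a<a_c$, the right side is bounded by $CL^{-\eta}$. By \eqref{eq:four}, its transform is at most $\varphi L^{-\eta\beta}\varrho^{-1-\beta}$. Thus, if one unweighted factor in a diagram of $M$ is restricted to durations at least $L$, the diagram is at most $CL^{-\eta\beta}$. This passes to $a_c$ and proves $\nabla_L\to0$.

If $t_z>L$ in \eqref{eq:ladder}, then \eqref{eq:rail} with exchanged parities has a term of duration above $L/r$. That term does not carry the weight. Hence $\sup_v\int_{t>L}v\,\dd|\Pi|\le CL^{-\eta\beta}$. For $\eta<1$ this gives $\int v_s\,\dd|\Pi|\to0$ as $s\downarrow0$.

Now \eqref{eq:OZ} yields \eqref{eq:G1} with $\Sigma_*=a_c\Sigma+\int xx^\top\dd\Pi$. The time coefficient is $c_*=a_cc_\eta$ if $\eta<1$, and $c_*=a_cc_\eta+\int t\,\dd\Pi$ if $\eta=1$. By \eqref{eq:Pi}, both are positive for small $\gamma$.\qed

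\subsection{Proof under (A): differential inequalities}

Write $g(s)=\widehat G(s,0)$. Duration is additive along a spine, so $tG=G[tk]$. Monotonicity of $H$ gives $H(t)\le Ct^{-1-\eta}$.

\paragraph*{Growth of the mean.}
Let $1/2\le a<a_c$ and $s\le1$. Apply Lemma~\ref{lem:cut} with $k'=tk\mathbf 1_{t>1/s}$, for which $\widehat{k'}(s,0)\ge cas^{\eta-1}$ and $\|k'\|_\infty\le Cas^\eta$. Splitting $e^{-st}$ equally between the two factors of $e[k']$ gives $\int e^{-st}e[k']\le(1+a)\|k'\|_\infty g(s/2)^3$. Therefore
\[
 (1/g)'(s)\ge as^{\eta-1}\big(c-Cas\,g(s/2)^3\big),
\]
with constants independent of $a$.

The bracket exceeds $c/2$ near zero because $\|G\|<\infty$. As long as it does, $1/g(s)\ge cas^\eta/(2\eta)$. This in turn bounds the subtracted term by $C's^{1-3\eta}$. By continuity, the bound on $1/g$ holds on an interval $(0,s_1]$ independent of $a$. Since $g\ge1$, we get $a_c<\infty$. From now on $a=a_c$. Monotone convergence gives
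\[
 g(s)\le C_1s^{-\eta}\quad(s\le1),\qquad G[0,t]\le C(1+t)^\eta .
\]

\paragraph*{The triangle.}
Let $L\ge1$ and $\ell(\theta)=\int_{t\le t_0}e^{\theta t}\dd G^L$. Lemma~\ref{lem:cut} gives $tG^L\le G^L*(tk^\le)*G^L$. So $\ell'\le CL^{1-\eta}\ell^2$ for $\theta\le1/L$. For small $c>0$, integrating over $[-c/L,c/L]$ gives
\[
 1/\ell(c/L)\ge(c^\eta/C_1-2Cc)L^{-\eta}>0,
\]
uniformly in $t_0$. Hence $G^L[t,\infty)\le CL^\eta e^{-ct/L}$.

Since $G-G^L\le G*k^>*G$, for large $t$ both $\sup_xB(t,x)$ and $\int B(t,x)\dd x$ are at most
\[
 CG^L[t/2,\infty)+Ct^{-1-\eta}G[0,t]+CL^{-1-\eta}G[0,t]^2 .
\]
Take $L=t^{1-\beta/2}$. For every small $\beta>0$, both are at most $C_\beta(1+t)^{\eta+\beta-1}$. Convolving three such bounds gives $\nabla(z)\le C(1+|t_z|)^{3\eta+3\beta-1}$, which tends to zero.

\paragraph*{The scaling limit.}
By Lemma~\ref{lem:cut}, the measure $e=G*(tk)*G-tG$ satisfies
\[
 0\le e\le G^{*2}*(tk^\le)+CL^{\eta+\beta-1}G^{*3}*\bG*(tk).
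\]
Take $L=s^{\beta-1}$ with $\beta$ small. Write $g_\xi=\widehat G(s,\xi)$ and $e_\xi=\widehat e(s,\xi)$, which are real. Using $1-\cos\sum_1^n\theta_i\le n\sum_1^n(1-\cos\theta_i)$, we find $\beta'\in(0,\eta)$ such that
\[
 e_0\le Cs^{\eta+\beta'-1}g^2,\qquad
 0\le e_0-e_\xi\le Cs^{\eta+\beta'-1}g^2\big(1-g_\xi/g+|\xi|^2\big).
\]
Put $\mathsf k(s)=a_c\int te^{-st}H(t)\dd t\sim a_cc_\eta\eta s^{\eta-1}$. The definition of $e$ gives $(1/g_\xi)'=\mathsf k\widehat p(\xi)-e_\xi/g_\xi^2$. At $\xi=0$, since $g(0+)=\infty$, this yields $1/g(s)\sim c_*s^\eta$ with $c_*=a_cc_\eta$.

Let $\phi(s,\xi)=1/g_\xi-1/g$. As long as $g_\xi\ge g/2$,
\begin{equation}\label{eq:ode}
 |\partial_s\phi+\mathsf k(1-\widehat p)|\le Cs^{\beta'-1}(\phi+s^\eta|\xi|^2).
\end{equation}
For fixed $s$, the masses of $e^{-st}G_n$ are summable and submultiplicative, so they decay geometrically. Hence $e^{-st}G$ has a finite second spatial moment. It follows that $\phi(s,\xi)=\frac12\xi^\top\Sigma(s)\xi+o(|\xi|^2)$ with $\Sigma(s)$ positive definite.

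Apply Gr\"onwall's inequality to \eqref{eq:ode}, downwards from $s=1$. For $C|\xi|^{2/\eta}\le s\le s_0\le1$ it shows that $\phi\le C'|\xi|^2$, that $g_\xi\ge g/2$ remains true, and that
\[
 |\phi(s,\xi)-\phi(s_0,\xi)|\le Cs_0^{\beta'}|\xi|^2 .
\]
Thus $\Sigma(s)$ has a limit $\Sigma_*$, and \eqref{eq:G1} holds for $s\ge C|\xi|^{2/\eta}$. Vitali's theorem extends it to all $s>0$. Finally, for small $s$ and $\xi$, the term $\mathsf k(1-\widehat p)$ exceeds the last term of \eqref{eq:ode}. Then $\partial_s\phi\le Cs^{\beta'-1}\phi$, so $\Sigma_*\ge c\Sigma(s_0)$ for a small fixed $s_0$.\qed

\section{Local Equilibrium}

\subsection{Bounds in the critical window}

Fix $\alpha\le\alpha_*$, so that $q_\eps\le\delta$, and fix a horizon $\tau$. We consider events with times in $[0,\tau\eps^{-2}]$. From now on $G,B,\bG,\nabla$ refer to $a_c$. A superscript $+$ refers to $a^+=\max(a_\eps,a_c)$, with each measure cut off at time $\tau\eps^{-2}$. Terms $o(1)$ tend to zero as $\eps\downarrow0$ for fixed $L$. Constants in $O(\cdot)$ do not depend on $L$.

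\begin{lemma}[Window bounds]\label{lem:window}
The images of $\delta G^+$ under $S_\eps$ are bounded and tight, and
\begin{gather}
 \lim_{u\downarrow0}\limsup_{\eps\downarrow0}\sup_t\delta G^+[t,t+u\eps^{-2}]=0,\label{eq:noatom}\\
 \nabla^+\le C\nabla+o(1)\ \text{ uniformly},\qquad \delta\int\nabla^+(-y)\bG^+(\dd y)\to0.\label{eq:square}
\end{gather}
The mean field and the mean intensity of $N^\eps$ are at most $Cq_\eps$.
\end{lemma}

\begin{proof}
By \eqref{eq:sand}, $G^+\le G*(\delta_0+\Gamma)$, where $\Gamma=\sum_{n\ge1}((a^+-a_c)B)^{*n}$ is cut off at the horizon. By \eqref{eq:G1}, $(a^+-a_c)\widehat B(\eps^2s,0)\le1/2$ for a large fixed $s$. The series is therefore dominated geometrically. Boundedness, tightness and \eqref{eq:noatom} are then inherited from $G$.

In particular, $\Gamma$ gives uniformly vanishing mass to time intervals of fixed length. Expand the three factors of $\nabla^+$. Every term containing $\Gamma$ is an integral of translates of $\nabla$ against $\Gamma$, and it vanishes uniformly because $\nabla_L\to0$. The second limit in \eqref{eq:square} follows in the same way. The last claim follows from $\E N^\eps\le\mu_\eps*G^+$.
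\end{proof}

To measure the influence of a state, put
\[
 I_z(F)=\int_{t_z+t_y\le\tau\eps^{-2}}\overline F(z+y)\bG^+(\dd y),\qquad
 A(z)=\int B^+(z+y)\bG^+(\dd y),
\]
where $\overline F$ is computed at $a^+$. If $F$ is the state at $z$ of a layer rooted at $w$, then $I_z(F)$ is at most the same quantity for its free copy at $a^+$. By the Markov property,
\begin{equation}\label{eq:infl}
 \text{this bound has mean at most }A(z-w).
\end{equation}
Note that $\int A(z+y)\bG^+(\dd y)=\nabla^+(z)$.

A functional $Y(z,F)$, which may depend on $\eps$, is \emph{admissible} if it vanishes beyond the horizon and
\[
 |Y|\le C,\qquad |Y(z,F+F')-Y(z,F)|\le CI_z(F').
\]

\subsection{The two ends of a critical ancestral line}

A spine with a long step ends with its last long step, followed by a \emph{block} of short steps. Give a long step the weight $k^>$, and give a block its weight in the spine formula for a critical cluster. Let $Q_L(\dd y,\dd F)$ be the resulting joint measure of their total displacement $y$ and of the state $F$ of the block's layers, seen from its endpoint. Let $\pi_L$ be the marginal of $F$.

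The mass of $Q_L$ is $\|k^>\|\|G^L\|$. Cutting at the last long step gives
\[
 G*k^>*G^L-\gamma G*e[k^>]*G^L\le G\le G^L+G*k^>*G^L .
\]
Take Laplace transforms, divide by $\widehat G(s,0)$, and let $s\downarrow0$. For large $L$ we obtain
\begin{equation}\label{eq:mass}
 1\le\|k^>\|\|G^L\|\le(1-\gamma\nabla_L)^{-1}.
\end{equation}
The analogue of $Q_L$ at parameter $a$ converges to $Q_L$ in total variation as $a\to a_c$. For blocks with $n$ steps this holds because the likelihood ratio on $[0,nL]$ tends to one. The masses of these blocks are submultiplicative in $n$, and one of them is below one at $a_c$. So they decay geometrically, uniformly near $a_c$.

The next lemma shows that a critical cluster forgets its remote past, and that it remembers its starting state only through a finite measure.

\begin{lemma}[Single cluster]\label{lem:single}
Let $a=a_c$, let $Y$ be admissible, and put $\mathsf S(w)=\delta\,\E\sum_{z\in\cC_w}Y(z,F_z)$. The following hold uniformly over $t_w\ge0$.
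\begin{itemize}
\item[(i)] With $z=w+y'+y$,
\[
 \mathsf S(w)=\delta\iint Y(z,\sT_zF)\,G(\dd y')Q_L(\dd y,\dd F)+O(\nabla_L)+o(1).
\]
\item[(ii)] For each input $f$ on $\{t\ge0\}$ there are finite measures $\Lambda_{f,L}$ and numbers $\zeta_{f,L}$, independent of $Y$ and $\eps$, such that $\zeta_{f,L}\to0$ as $L\to\infty$ and
\[
 \delta\,\E\sum_{z\in N^{\sT_wf}}Y(z,F_z)=\int\mathsf S(w+y)\Lambda_{f,L}(\dd y)+O(\zeta_{f,L})+o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use Lemma~\ref{lem:spine}. Spines without a long step contribute $O(\delta\|G^L\|)=o(1)$. On the others, let the last long step go from $w_i$ to $w_{i+1}$. Replace $K[0,n]$ by $K[0,i]K[i+1,n]$. By Lemma~\ref{lem:cut} and \eqref{eq:mass}, this costs $O(\nabla_L)$.

Next delete the layers $l\le i$ from the state, one at a time. For layer $l$, bound the weight by $K[0,l]K[l+1,i]K[i+1,n]$, which does not involve $P_l$, and use \eqref{eq:infl}. The total cost is at most
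\begin{equation}\label{eq:old}
 C\int A\,(\bG*k^>*G^L)\le C\|k^>\|\|G^L\|\sup_{t_z\ge L}\nabla^+(z)=O(\nabla_L)+o(1).
\end{equation}
The two parts of the spine are now independent, which gives (i).

(ii) Spines without a long step again contribute $o(1)$. Now let $i\to i+1$ be the first long step. We make three replacements.

First, remove the factors $1-U_{-1,j}$ with $j>i$. Using $K[0,n]\le K[0,j]K[j,n]$, the cost is at most $C\int\bar f\cdot(f*(G\mathbf 1_{t>L}))$. This tends to zero with $1/L$ by dominated convergence. Indeed $\bar f$ and $f*G$ are bounded by $f*\bG$, which is in $L^2$ because $\int B^2\le\nabla(0)$.

Second, replace $K[0,n]$ by $K[0,i]K[i+1,n]$. This costs $O(\|f\|\nabla_L)$.

Third, delete the layers $-1,0,\dots,i$ from the state. The part of the spine before $w_{i+1}$ has finite mass. So the layers $0,\dots,i$ cost at most $C_{f,L}\delta\|\nabla^+\|_\infty$. The top layer costs at most
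\[
 C\delta\iint(f*G)(z)\,(f*\bG^+)(z+y)\,\bG^+(\dd y)\dd z\le C_f\delta(1+\|\nabla^+\|_\infty).
\]
Both are $o(1)$.

The part of the spine from $w_{i+1}$ on is now independent of the rest and sums to $\mathsf S(w_{i+1})$. The remaining part defines $\Lambda_{f,L}\le a_cf*G^L*k^>$.
\end{proof}

\subsection{The coefficients}

Apply (ii) with $w=0$ and $Y=g\circ S_\eps$, where $g\in C_c^+$ and $\cR g(0)=1$. The left side does not depend on $L$. Hence the limits
\[
 V(f):=\lim_{\eps\downarrow0}\delta\,\E\ip{N^f}{g\circ S_\eps}=\lim_{L\to\infty}\|\Lambda_{f,L}\|
\]
exist and agree. The number $V(f)$ is the reproductive value of $f$. The value of a new event in the state $F$ is $J(F):=V(F+h)-V(F)$.

Call a bounded function $Y$ of the state \emph{regular} if $|Y(F+F')-Y(F)|\le C\int\overline{F'}\,\dd\bG$, at $a_c$ and without cutoff. By Lemma~\ref{lem:diff}, $J$ is regular, $0\le J\le1$ and $J(0)=1$. The proof of (i) applies to regular $Y$, with $A$ formed at $a_c$ without cutoff. It shows that the limits
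\[
 \pi(Y):=\lim_{t\to\infty}\frac1{G[0,t]}\E\sum_{z\in\cC_0,\ t_z\le t}Y(\sT_{-z}F_z)=\lim_{L\to\infty}\pi_L(Y)
\]
exist and agree. Furthermore,
\begin{equation}\label{eq:pos}
 \pi(Y)>0\quad\text{if }Y\ge0\text{ and }Y(0)>0 .
\end{equation}
To see this, keep only the spines whose last step is long. Their block has state zero, and in both error terms of (i) the factor $\|G^L\|$ is replaced by one. So $\pi(Y)\ge\|k^>\|(Y(0)-C\nabla_L)$, which is positive for large $L$.

Collisions are described by
\[
 \Xi(u,v)=\frac{\Phi(u)+\Phi(v)-\Phi(u+v)}{\Phi(u)\Phi(v)} .
\]
The numerator equals $u\int_0^1[\Phi'(su)-\Phi'(v+su)]\dd s$ and also $-uv\int_0^1\!\int_0^1\Phi''(su+s'v)\dd s\dd s'$. Use these forms when one or both variables are below one. They show that $\Xi\ge0$ is bounded and Lipschitz on $[0,\infty)^2$, with $\Xi(0,0)=-\Phi''(0)$. Hence
\[
 \Upsilon(F):=\pi\big(F'\mapsto\Xi(F(0),F'(0))\,J(F+F')\big)
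\]
is well defined and regular. We set
\begin{equation}\label{eq:coeff}
 m_*=\pi(J),\qquad \sigma_*^2=\pi(J^2),\qquad b_*=\frac{\pi(\Upsilon)}{2a_c}.
\end{equation}
By \eqref{eq:pos}, $m_*$ and $\sigma_*^2$ are positive. Applying \eqref{eq:pos} twice gives $b_*>0$ when $\Phi''(0)<0$.

\subsection{The process with a baseline}

Seen from a typical event, $N^\eps$ looks like the end of a critical ancestral line together with an independent copy of itself. The next lemma makes this precise.

\begin{lemma}[Local equilibrium]\label{lem:LE}
Let $N$ have parameter $a_\eps$ and baseline $\theta\mu_\eps$, where $0\le\theta\le1$. Let $Y$ be admissible and put $\overline Y(z,F)=\E Y(z,F+F_z)$. Then
\begin{equation}\label{eq:conc}
 \sup_{z,F}\operatorname{Var}Y(z,F+F_z)\to0 .
\end{equation}
Let $|Z|\le1$ depend on the events up to a time $t_0$, and put $\lambda_Z=\E[Z\lambda]$. Then
\[
 \E\big[Z\,a_\eps\Phi(F_z(z))\,Y(z,F_z)\big]=\int\lambda_Z(z-y)\overline Y(z,\sT_zF)\,Q_L(\dd y,\dd F)+q_\eps\big(O(\nabla_L)+o(1)\big).
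\]
This holds uniformly over $t_z\ge t_0+\eps^{-1}$, and uniformly over all $z$ if $Z=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:infl}, the response of $Y(z,F+F_z)$ to an event at $w$ is at most $CA(z-w)$ in absolute value. Lemma~\ref{lem:resp} and \eqref{eq:square} bound the variance by
\[
 Cq_\eps\int A^2\le Cq_\eps\int\nabla^+(-y)\bG^+(\dd y)=o(1).
\]

For the second claim, use Lemma~\ref{lem:spine} with $w_n=z$ and $n\ge1$. These spines have total weight at most $\mu_\eps*G^+\le Cq_\eps$. In error terms we bound $|Z|$ and the factors $1-U_{-1,j}$ by one.

\emph{Step 1: freeing the top layer.} Condition on the layers $l\ge0$. Let $N'$ be the free copy of $\Delta_{-1}$. It has the law of $N$ and is independent of those layers. Put $F'=h*N'$ and $F''=h*\Delta_{-1}$. The process $N'-\Delta_{-1}$ has intensity
\[
 a_\eps\big[\Phi(F')-\Phi(F^{[0]}+F'')+\Phi(F^{[0]})\big]\le a^+\Phi(F'-F'')+a^+\gamma F^{[0]}F' .
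\]
For the dynamics at $a^+$ without baseline, $I_z$ of the state is the conditional expectation of a nonnegative linear statistic. Its response at $y$ lies in $[0,A(z-y)]$. So \eqref{eq:duh} gives
\[
 \E\big[I_z(F'_z-F''_z)\mid F^{[0]}\big]\le Cq_\eps\int_{t_y\le t_z}F^{[0]}(y)A(z-y)\dd y .
\]
Bound $F^{[0]}$ by $\sum_lh*\cC_l$, and in the term $l$ bound $K[0,n]$ by $K[0,l]K[l+1,n]$. After summing over spines, replacing $F''_z$ by $F'_z$ inside $Y$ costs at most
\[
 Cq_\eps^2\int B^+(y)\nabla^+(-y)\dd y=o(q_\eps).
\]
By \eqref{eq:conc}, we may then replace $Y$ by $\overline Y(z,F^{[0]}_z)$ at cost $o(q_\eps)$. Note that $\overline Y$ is admissible.

\emph{Step 2: cutting the last long step.} Spines without a long step contribute at most $C_L\|\mu_\eps\|_\infty=o(q_\eps)$. On the others, let $i\to i+1$ be the last long step. As in Lemma~\ref{lem:single}(i), factorize $K$ and delete the layers $0,\dots,i$ from the argument of $\overline Y$. Each error is the convolution of $\mu_\eps*G^+\le Cq_\eps$ with a measure of mass $O(\nabla_L)+o(1)$, by Lemma~\ref{lem:cut} and \eqref{eq:old}.

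Remove the factors $1-U_{-1,j}$ with $j>i$. Since $U_{-1,j}\le\gamma F'(w_j)$, this costs at most $C_Lq_\eps^2$. If $Z$ is not constant, also discard the spines on which $w_i$ is not later than $t_0$. They have weight $o(q_\eps)$ because $Q_L$ is finite.

Now $Z$ and the weights up to $w_i$ depend only on $P_{-1},\dots,P_{i-1}$. By Lemma~\ref{lem:spine}, this part of the spine sums to $\lambda_Z(w_i)$. The rest is independent of it, and its measure converges to $Q_L$ in total variation.
\end{proof}

\section{Proofs of the Limit Theorems}

\subsection{Proof of the hydrodynamic limit}

We first find a linear equation for the response to one extra event, and then integrate it over the strength of the source.

\begin{proof}[Proof of Theorem~\ref{thm:hydro}]
Let $g$ be bounded and uniformly continuous, and zero for $t\ge\tau-1$. Let $N$ have parameter $a_\eps$ and baseline $\theta\mu_\eps$, where $0\le\theta\le1$. Let $D$ be the response of $X=\delta\ip N{g\circ S_\eps}$. By Lemmas~\ref{lem:diff} and~\ref{lem:window}, $D$ is admissible. Define
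\[
 \rho_{\eps,\theta}(S_\eps z)=q_\eps^{-1}\E\lambda(z),\qquad r_{\eps,\theta}(S_\eps z)=\E D(z,F_z).
\]

\emph{Step 1: compactness.} Both families are bounded. Raising the source from $\nu$ to $\nu'$ adds a layer with mean field at most $Cq_\eps\|\nu'-\nu\|_\infty$. This changes $\rho_{\eps,\theta}$ by at most $C\|\nu'-\nu\|_\infty$. By \eqref{eq:second}, it changes $r_{\eps,\theta}$ by at most
\begin{equation}\label{eq:lip}
 C(q_\eps/\delta)\|\nu'-\nu\|_\infty .
\end{equation}
Two general sources are compared through their maximum. Also, $r_{\eps,\theta}$ is Lipschitz in $g$ for the supremum norm.

A translation of the argument of $\rho_{\eps,\theta}$ or $r_{\eps,\theta}$ is the same as a translation of $\nu$ and $g$. So both families are uniformly equicontinuous in space--time and in $\theta$. Along a subsequence they converge locally uniformly to limits $\rho_\theta$ and $r_\theta$. Applying \eqref{eq:duh} to a small increase of $\theta$ gives
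\begin{equation}\label{eq:russo}
 \ip{\rho_{\eps,\theta}}g=\int_0^\theta\ip\nu{r_{\eps,\theta'}}\dd\theta' .
\end{equation}

\emph{Step 2: an exact identity.} Let $W(f)$ be the change in $\E X$ when an input $f$ is added. Let $N^f$ be a \emph{critical} process independent of $N$, with field $F^f$, and let $F^N$ be the field of $N$. The sum $N+N^f$ has the intensity \eqref{eq:model} at $a_\eps$, with input $f$, plus
\[
 e=a_c\Phi(F^f)\Big[\frac{a_\eps}{a_c}\Phi(F^N)\,\Xi(F^f,F^N)-\kappa_\eps\delta\Big].
\]
The first factor is the intensity of $N^f$. So \eqref{eq:duh} gives
\begin{equation}\label{eq:exact}
 W(f)=\delta\,\E\sum_{z\in N^f}Y(z,F^f_z),
\end{equation}
where, with expectations over the state $F_z$ of $N$,
\begin{align*}
 Y(z,F)={}&g(S_\eps z)+\kappa_\eps\E D(z,F+F_z)\\
 &-\frac1{a_c\delta}\E\big[a_\eps\Phi(F_z(z))\,\Xi(F(z),F_z(z))\,D(z,F+F_z)\big].
\end{align*}
This functional is admissible, because $\E\lambda\le C\delta$ and $\Xi$ is bounded and Lipschitz. Taking $f=\sT_wh$ shows that $r_{\eps,\theta}(S_\eps w)=\mathsf S(w)+O(\delta)$, with $\mathsf S$ as in Lemma~\ref{lem:single}.

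\emph{Step 3: factorization of the response.} Apply Lemma~\ref{lem:single}(ii) to \eqref{eq:exact}, use equicontinuity, and let $L\to\infty$. This gives $W(\sT_zf)=V(f)r_{\eps,\theta}(S_\eps z)+o(1)$. We also have
\[
 \E D(z,\sT_zF+F_z)=\delta g(S_\eps z)+W(\sT_z(F+h))-W(\sT_zF).
\]
Hence, for each fixed $F$ and uniformly in $z$,
\begin{equation}\label{eq:fact}
 \E D(z,\sT_zF+F_z)=J(F)\,r_{\eps,\theta}(S_\eps z)+o(1).
\end{equation}

\emph{Step 4: averaging the two colliding lines.} Fix $F$. Apply Lemma~\ref{lem:LE}, with $Z=1$, to the admissible functional
\[
 (z,F')\mapsto\Xi(F(0),F'(z))\,D(z,\sT_zF+F').
\]
In its average, the term $F_z(z)$ may be dropped from $\Xi$ because its mean is $O(q_\eps)$. Use \eqref{eq:fact}, equicontinuity of $\rho_{\eps,\theta}$, and dominated convergence under $Q_L$. Then let $L\to\infty$. Uniformly in $z$, we obtain
\[
 Y(z,\sT_zF)=\Big[g+\kappa J(F)r_{\eps,\theta}-\frac{q_\eps}{a_c\delta}\Upsilon(F)\rho_{\eps,\theta}r_{\eps,\theta}\Big](S_\eps z)+o(1).
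\]
Insert this into Lemma~\ref{lem:single}(i). Let $\eps\downarrow0$ using \eqref{eq:G1}, and then let $L\to\infty$. The ratio $q_\eps/\delta$ equals one if $\alpha=\alpha_*$ and tends to zero otherwise. By \eqref{eq:coeff},
\begin{equation}\label{eq:req}
 r_\theta=\cR\big(g+(\kappa m_*-2b\rho_\theta)r_\theta\big)\qquad\text{on }\{t\ge0\}.
\end{equation}

\emph{Step 5: closing the equation.} Let $\chi_\theta$ be the bounded solution of the adjoint Volterra equation
\[
 \chi_\theta=R*\big(\nu+(\kappa m_*-2b\rho_\theta)\chi_\theta\big),\qquad \chi_\theta=0\ \text{ for }t\le0,
\]
given up to the horizon by its Neumann series. Pairing with \eqref{eq:req} gives $\ip\nu{r_\theta}=\ip{\chi_\theta}g$. Since $g$ and $\tau$ are arbitrary, \eqref{eq:russo} yields $\rho_\theta=\int_0^\theta\chi_{\theta'}\dd\theta'$. Thus $\int_0^12\rho_\theta\chi_\theta\dd\theta=\rho_1^2$. Integrating the equation for $\chi_\theta$ over $\theta$ gives
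\[
 \rho_1=R*(\nu+\kappa m_*\rho_1-b\rho_1^2).
\]
By uniqueness, the whole family $\rho_{\eps,1}$ converges to $\rho$.

Finally, $\E\ip{\cN_\eps}g=\ip{\rho_{\eps,1}}g$. Lemma~\ref{lem:resp} and $|D|\le C$ give $\operatorname{Var}\ip{\cN_\eps}g\le C\eps^{\eta(\alpha-1)}$, which tends to zero for $\alpha>1$.
\end{proof}

\subsection{Proof of the stochastic and sparse limits}

At the fluctuation threshold, the same local equilibrium identifies the quadratic variation.

\begin{proof}[Proof of Theorem~\ref{thm:stoch}]
Let $\alpha=1$ and $g\in C_c^+$. Put $u=u_g$ and $\tilde g=g-\frac12\sigma_*^2u^2$ on $\{t\ge0\}$. Apply the preceding proof to $\tilde g$, extended to negative times by its values at $t=0$. Since $b=0$, equations \eqref{eq:logL} and \eqref{eq:req} give $r_\theta=u$. By \eqref{eq:russo} and Lemma~\ref{lem:resp},
\begin{equation}\label{eq:mart}
 \ip{\cN_\eps}{\tilde g}=\ip\nu u+M+o(1).
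\end{equation}
Here $M$ is the terminal value of a martingale with jumps $\delta D(z,F_z)$ at the events, and $[M]=\delta^2\sum_{z\in N^\eps}D(z,F_z)^2$.

\emph{Quadratic variation.} We claim that
\begin{equation}\label{eq:QV}
 [M]-\sigma_*^2\ip{\cN_\eps}{u^2}\to0\quad\text{in probability}.
\end{equation}
Divide $[0,\tau]$ into intervals $\mathcal I_j$ of equal length. Let $Y_j$ be the contribution to \eqref{eq:QV} of the events with rescaled time in $\mathcal I_j$. Let $Y_j'$ be its conditional expectation given the events before $\mathcal I_j$.

Apply Lemma~\ref{lem:LE} to $D^2$, with $Z$ the sign of $Y_j'$. By \eqref{eq:conc} and \eqref{eq:fact}, $\overline{D^2}(z,\sT_zF)=J(F)^2u(S_\eps z)^2+o(1)$ locally uniformly. Integrate over a large macroscopic box, where the shift by $y$ has a vanishing effect. Baseline events contribute $O(\delta)$, and the outside of the box is negligible by tightness. Letting $L\to\infty$ gives $\E|Y_j'|\to0$.

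The variables $Y_j-Y_j'$ are martingale differences. Writing $\cN_\eps(\mathcal I_j)$ for the mass in the time interval, Lemmas~\ref{lem:resp} and~\ref{lem:diff} give
\[
 \E\Big(\sum_j(Y_j-Y_j')\Big)^2\le C\sum_j\E\,\cN_\eps(\mathcal I_j)^2\le C\sup_t\delta G^+[t,t+|\mathcal I_1|\eps^{-2}].
\]
Now \eqref{eq:noatom} proves \eqref{eq:QV}.

\emph{Laplace functional.} For fixed $\theta$ and small $\eps$, the stochastic exponential $\mathcal E(\theta M)$ is a positive local martingale, and
\[
 e^{\theta M-\theta^2[M]}\le\mathcal E(\theta M)\le e^{\theta M}.
\]
Let $|\cN_\eps|$ be the total mass up to time $\tau$, so that $[M]\le C\|\tilde g\|_\infty^2|\cN_\eps|$. Applying the lower bound to the martingale of $|\cN_\eps|$ itself, with $\theta$ small, gives $\E e^{c|\cN_\eps|}\le C$. For sufficiently small multiples of $g$, the Cauchy--Schwarz inequality then gives, at all stopping times,
\[
 \E\,\mathcal E(-M)^2\le\big(\E\,\mathcal E(-4M)\big)^{1/2}\big(\E e^{16[M]}\big)^{1/2}\le C .
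\]
Thus the variables $\mathcal E(-M)$ have mean one and are uniformly integrable. The jumps are $O(\delta)$, so \eqref{eq:mart} and \eqref{eq:QV} give
\[
 \log\mathcal E(-M)=-M-\tfrac12[M]+o_{\mathbb P}(1)=\ip\nu u-\ip{\cN_\eps}g+o_{\mathbb P}(1).
\]
Hence $\E e^{-\ip{\cN_\eps}g}\to e^{-\ip\nu{u_g}}$ for small multiples of $g$. Vitali's theorem extends this to all positive multiples. Convergence of Laplace functionals proves $\cN_\eps\Rightarrow\mathcal O$.

\emph{The sparse regime.} Let $\mu^1_\eps$ be the baseline for $\alpha=1$. With clusters at parameter $a_\eps$, put
\[
 \Psi_\eps(g)=\int\mu_\eps^1(w)\,\E\big[1-e^{-\delta^2\ip{\cC_w}{g\circ S_\eps}}\big]\dd w .
\]
Adding the baseline events as successive layers shows that $N^\eps$ is dominated by a Poisson superposition of independent clusters. At $\alpha=1$, the rescaled superposition has mean $\ip\nu{r_{\eps,0}}$ against $g$. By \eqref{eq:lip} and \eqref{eq:russo}, this exceeds $\E\ip{\cN_\eps}g$ by $O(q_\eps/\delta)=o(1)$. So the two have the same limit, and $\Psi_\eps(g)\to\ip\nu{u_g}$.

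For $\alpha<1$, the baseline is $n_\eps\mu_\eps^1$ with $n_\eps=\eps^{\eta(1-\alpha)}\to0$. Fix $\theta\ge1$. For small $\eps$, domination and concavity give
\[
 -\log\E e^{-\ip{\cN_\eps}g}\le n_\eps\Psi_\eps(g/n_\eps)\le\theta^{-1}\Psi_\eps(\theta g)\longrightarrow\theta^{-1}\ip\nu{u_{\theta g}}\le C\theta^{-1/2}.
\]
Letting $\theta\to\infty$ completes the proof.
\end{proof}

\section{Conclusion}

Under (A) or (B), saturation affects a nearly critical Hawkes process in two ways. Interaction between relatives moves the critical point and changes the coefficients, but leaves the sparse, stochastic and linear regimes intact. Interaction between unrelated events appears at the density $\eps^{2\eta}$ and produces the quadratic term of the Fisher--KPP equation. Its coefficient is an average over two independent critical ancestral lines that meet at one point.

Two cases remain open. For $\eta\ge1/3$ we need weak concavity, although only in Proposition~\ref{prop:mean}. For $d\le6-2/\eta$ we prove nothing. There $\alpha_*\le1$, and collisions are expected to alter the scaling.

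\begin{thebibliography}{99}\small
\bibitem{AKSH} J. Adamek, M. Keller, A. Senftleben and H. Hinrichsen. Epidemic spreading with long-range infections and incubation times. arXiv:cond-mat/0506541, 2005.
\bibitem{AN} M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36, 1984.
\bibitem{BA} D. J. Barsky and M. Aizenman. Percolation critical exponents under the triangle condition. \emph{Ann. Probab.} 19, 1991.
\bibitem{BH} A. Blanc-Renaudie and T. Hutchcroft. Super-Brownian limits and the $k$-point function for high-dimensional percolation. arXiv:2607.22387, 2026.
\bibitem{BM} P. Br\'emaud and L. Massouli\'e. Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24, 1996.
\bibitem{BS} D. Brydges and T. Spencer. Self-avoiding walk in 5 or more dimensions. \emph{Comm. Math. Phys.} 97, 1985.
\bibitem{CS} L.-C. Chen and A. Sakai. Critical behavior and the limit distribution for long-range oriented percolation. I. \emph{Probab. Theory Related Fields} 142, 2008.
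\bibitem{CDLO} J. Chevallier, A. Duarte, E. L\"ocherbach and G. Ost. Mean field limits for nonlinear spatially extended Hawkes processes with exponential memory kernels. \emph{Stochastic Process. Appl.} 129, 2019.
\bibitem{CDP} J. T. Cox, R. Durrett and E. Perkins. Voter model perturbations and reaction diffusion equations. \emph{Ast\'erisque} 349, 2013.
\bibitem{DFH} S. Delattre, N. Fournier and M. Hoffmann. Hawkes processes on large networks. \emph{Ann. Appl. Probab.} 26, 2016.
\bibitem{DFL} A. De Masi, P. A. Ferrari and J. L. Lebowitz. Reaction-diffusion equations for interacting particle systems. \emph{J. Stat. Phys.} 44, 1986.
\bibitem{DN} R. Durrett and C. Neuhauser. Particle systems and reaction-diffusion equations. \emph{Ann. Probab.} 22, 1994.
\bibitem{GWZ} F. Gao, Y. Wang and L. Zhu. Hydrodynamic and stochastic limits of space-time Hawkes processes. arXiv:2610.31604, 2026.
\bibitem{GWZ2} F. Gao, Y. Wang and L. Zhu. Fluctuations, moderate and large deviations about hydrodynamic limits of space-time Hawkes processes. arXiv:2611.08339, 2026.
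\bibitem{Haw} A. G. Hawkes. Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} 58, 1971.
\bibitem{HSa} R. van der Hofstad and A. Sakai. Convergence of the critical finite-range contact process to super-Brownian motion above the upper critical dimension: the higher-point functions. \emph{Electron. J. Probab.} 15, 2010.
\bibitem{HS} R. van der Hofstad and G. Slade. Convergence of critical oriented percolation to super-Brownian motion above $4+1$ dimensions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39, 2003.
\bibitem{Hut} T. Hutchcroft. Critical long-range percolation I: High effective dimension. arXiv:2508.18807, 2025.
\bibitem{JR} T. Jaisson and M. Rosenbaum. Rough fractional diffusions as scaling limits of nearly unstable heavy tailed Hawkes processes. \emph{Ann. Appl. Probab.} 26, 2016.
\bibitem{Jan} H. K. Janssen. On the nonequilibrium phase transition in reaction-diffusion systems with an absorbing stationary state. \emph{Z. Phys. B} 42, 1981.
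\bibitem{JD} A. Jim\'enez-Dalmaroni. Directed percolation with incubation times. \emph{Phys. Rev. E} 74, 2006.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{MR} E. Mossel and S. Roch. Submodularity of influence in social networks: from local to global. \emph{SIAM J. Comput.} 39, 2010.
\bibitem{MT} C. Mueller and R. Tribe. Stochastic p.d.e.'s arising from the long range contact and long range voter processes. \emph{Probab. Theory Related Fields} 102, 1995.
\bibitem{NY} B. G. Nguyen and W.-S. Yang. Triangle condition for oriented percolation in high dimensions. \emph{Ann. Probab.} 21, 1993.
\bibitem{Per} E. Perkins. Dawson--Watanabe superprocesses and measure-valued diffusions. In \emph{Lecture Notes in Math.} 1781, Springer, 2002.
\bibitem{Sla} G. Slade. \emph{The Lace Expansion and its Applications}. Lecture Notes in Math. 1879, Springer, 2006.
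\end{thebibliography}

\end{document}
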